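\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\usepackage[all]{xy}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcY}{\mathcal{Y}}
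\newcommand{\DA}{\mathbf{DA}}
\newcommand{\RigDA}{\mathbf{RigDA}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\ra}{\rightarrow}
\newcommand{\del}{\partial}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Motivic decomposition groups are centralizers of monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the local motivic Galois group of $\C_p$, or equivalently of its tilt, is the centralizer of the $\ell$-adic monodromy operator in the motivic Galois group of $\Qb$. The motivic Galois group of $\Fb$ can therefore be read off from the action of inertia on motives in characteristic zero. We deduce that two open conjectures are equivalent: independence of $\ell$ for the inertia invariants at $p$ of mixed motives over sufficiently large number fields, and independence of $\ell$ for the Betti numbers of motives over $\Fb$.
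\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a place of $\Qb$ above a prime $p$. By a theorem of F.~K.~Schmidt \cite{schmidt}, its decomposition group is the normalizer of its inertia group in the absolute Galois group of $\Q$. Thus the Galois theory of the residue field is determined by ramification alone.

Motives also have a decomposition group. It is the group $D_\ell$ of tensor automorphisms of the $\ell$-adic realization ($\ell\neq p$) of Ayoub's category $\RigDA(\C_p)$ of rigid analytic motives \cite{ayoub-rig}. By Vezzani's motivic form \cite{vezz-fw} of Scholze's tilting equivalence \cite{scholze}, it is also the local motivic Galois group of the field $\C_p^\flat$ of characteristic $p$. Analytification maps it to the motivic Galois group $G$ of $\Qb$, whose representations are Nori's mixed motives. In this paper we determine its image.

Inertia at $p$ acts on the $\ell$-adic realization of each mixed motive, and the logarithm of this action is the monodromy operator $N_\ell$. Up to a Tate twist, $N_\ell$ is a single element of the Lie algebra of $G_{\Q_\ell}$.

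\begin{thm*}[\ref{centralizer}]
The group $D_\ell$ is the centralizer of $N_\ell$ in $G_{\Q_\ell}$. The $\ell$-adic motivic Galois group of $\Fb$ is the quotient of this centralizer by the one-parameter group $\exp(tN_\ell)$.
\end{thm*}

That $D_\ell$ commutes with $N_\ell$ follows from the motivic nature of monodromy \cite{ayoub-etale,bgv}. The new statement is the converse, and it cannot be seen on one motive at a time. If $X$ has good reduction, then $N_\ell$ vanishes on its cohomology. Still, the theorem says that an element of $G$ commuting with $N_\ell$ fixes the class of every algebraic cycle on the special fiber of $X$, whether or not the cycle lifts. In particular it commutes with Frobenius. The reason is that each such class is singled out by the ramification of an auxiliary mixed motive.

\begin{thm*}[\ref{cycles}]
Let $X$ be a smooth proper variety over $\Qb$ with good reduction at the chosen place, and let $Z$ be a cycle of codimension $c$ on its special fiber. There is a morphism of mixed motives $E\ra H^{2c}(X)(c)$ over $\Qb$ such that, for every $\ell\neq p$, the image of $\ker(N_\ell\mid E_\ell)$ is the subspace spanned by the class of $Z$.
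\end{thm*}

Our main application concerns independence of $\ell$. In characteristic $p$, it is not known whether the Betti numbers of an open or singular variety depend on $\ell$, nor whether homological equivalence does; see \cite{katz,vddb-ind}. Over a number field, it is not known whether the Euler factor of a mixed motive at a bad place depends on $\ell$, or even whether its degree does; see \cite{fontaine,fpr}, and \cite{ochiai,saito} for partial results. The usual way to relate the two problems is to reduce the second to the first by means of nearby cycles. The opposite direction faces the obstacle that a variety in characteristic $p$ need not even be dominated by one that lifts \cite{vddb-lift}. We show that the problems are nevertheless equivalent, in the following form.

\begin{thm*}[\ref{indep}]
Let $\ell,\ell'$ be primes different from $p$. The following are equivalent.
\begin{enumerate}
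\item For every mixed motive over $\Qb$, the kernels of $N_\ell$ and $N_{\ell'}$ have the same dimension.
\item For every mixed motive over $\Qb$, the operators $N_\ell$ and $N_{\ell'}$ have the same Jordan type.
\item The $\ell$-adic and $\ell'$-adic Betti numbers of every compact rigid analytic motive over $\C_p$ agree.
\item The $\ell$-adic and $\ell'$-adic Betti numbers of every compact motive over $\Fb$ agree.
\end{enumerate}
\end{thm*}

So, if the degrees of the Euler factors of mixed motives over number fields are independent of $\ell$, then so are the Betti numbers of all varieties over finite fields, and homological equivalence on all smooth projective ones. We do not prove that these equivalent conditions hold.

\medskip

The idea of the proofs is as follows. By a theorem of Ayoub \cite{ayoub-new}, a realization of rigid motives amounts to a realization of algebraic motives together with a rule for integrating cohomology classes over $p$-adic polydiscs. We must recover this rule from monodromy. To do so we twist the cohomology of a variety $Y$ by the local system $\varphi^u$, where $\varphi$ is a unit and $u$ is a formal variable. On the part of $Y^{\an}$ where $\varphi$ has valuation $c$, the twisted monodromy operator has the eigenvalue $cu$. For a suitable $\varphi$, the eigenvalue $0$ belongs to the polydisc alone. Working modulo a power of $u$ turns this into a statement about honest mixed motives.

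The formal twist is borrowed from Beilinson's construction of nearby cycles \cite{beilinson}, and the twisted cohomology is a completion of the Mellin transform of Gabber and Loeser \cite{gl}. The principle that inertia remembers the geometry of a degeneration also appears, for profinite fundamental groups of curves, in the work of Hoshi and Mochizuki \cite{hm}.

The categories involved are related as follows.
$$\xymatrix{
\DA(\Qb)\ar[r]^-{\An}&\RigDA(\C_p)\ar@{<->}[r]^-{\sim}\ar@<0.5ex>[d]^{\Psi}&\RigDA(\C_p^\flat)\\
&\DA(\Fb)\ar@<0.5ex>[u]^{\xi}
}$$

Section \ref{gen} states the known results that we use. In Section \ref{log} we compute the eigenvalues of monodromy on twisted cohomology, and in Section \ref{disc} we use them to characterize integration over polydiscs. Section \ref{main} contains the main theorem, and Section \ref{ind} its application to independence of $\ell$.

\section{Generalities on motives and realizations}\label{gen}

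\begin{assu}
We fix a prime $p$ and embeddings of $\Qb$ in $\C$ and in $C=\C_p$. The residue field of $C$ is $k=\Fb$. The letters $\ell,\ell'$ denote primes different from $p$. We write $I$ for the inertia group of $\Q_p$, and $t_\ell\colon I\ra\Z_\ell(1)$ for its action on the $\ell$-power roots of $p$.
\end{assu}

We denote by $\DA(\Qb)$, $\DA(k)$ and $\RigDA(C)$ the stable monoidal $\infty$-categories of \'etale motives with rational coefficients. In each of them the compact objects generate, and are the dualizable ones. The dual of the motive of a pair $(X,Y)$ is denoted by $h(X,Y)$. A \emph{realization} over a commutative $\Q$-algebra $R$ is a symmetric monoidal functor to $\catD(R)$ which preserves colimits. Isomorphisms of realizations are monoidal, and are taken up to homotopy.

Let $\omega$ be the Betti realization of $\DA(\Qb)$. We identify $\omega\otimes\Q_\ell$ with the $\ell$-adic realization.

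\begin{thm}[\cite{ayoub-h1,ayoub-weil,cg,im}]\label{nori}
The functor sending $R$ to the group of automorphisms of $\omega\otimes R$ is an affine group scheme $G$ over $\Q$. Its finite-dimensional representations form Nori's category of mixed motives over $\Qb$. This is also the universal abelian category attached to the functor $H^0\omega$ on compact objects of $\DA(\Qb)$.
\end{thm}

\begin{rmk}\label{image}
As $H^0\omega$ is homological, this universal category is a Serre quotient of Freyd's abelian envelope of the triangulated category of compact motives. Hence every mixed motive is the image of $H^0\omega(\psi)$ for some morphism $\psi$ of compact motives.
\end{rmk}

A mixed motive $M$ descends to a number field, so an open subgroup of $I$ acts on $M_\ell=M\otimes\Q_\ell$. There is a unique nilpotent map $N_\ell\colon M_\ell\ra M_\ell(-1)$ such that every $\sigma$ close to $1$ acts as $\exp(t_\ell(\sigma)N_\ell)$. It is natural in $M$. We write $\im N_\ell$ for the subspace $N_\ell(M_\ell(1))$ of $M_\ell$, and we sometimes omit the index $\ell$.

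Let $\An\colon\DA(\Qb)\ra\RigDA(C)$ be the analytification functor. Let $\xi\colon\DA(k)\ra\RigDA(C)$ be the functor sending the special fiber of a smooth formal scheme to its generic fiber.

\begin{thm}\label{known}\leavevmode
\begin{enumerate}
\item (\cite[Theorem 2.5.35]{ayoub-rig}, \cite[Section 2.8]{agv}) The image of $\An$ generates $\RigDA(C)$ under colimits.
\item (\cite{bv}) There is a realization $\rho_\ell$ of $\RigDA(C)$ over $\Q_\ell$ computing the $\ell$-adic cohomology of smooth quasi-compact rigid varieties. The composites $\rho_\ell\An$ and $\rho_\ell\,\xi$ are the $\ell$-adic realizations of $\DA(\Qb)$ and $\DA(k)$.
\item (\cite[Section 3]{agv}, \cite[Section 4]{bgv}) The functor $\xi$ and the Kummer class of $p$ identify $\RigDA(C)$ with the category of modules over $\Sym(\one(-1)[-1])$ in $\DA(k)$. Let $\Psi\colon\RigDA(C)\ra\DA(k)$ be base change along the augmentation. By Koszul duality, a rigid motive $X$ amounts to the motive $\Psi X$ with a locally nilpotent map $\Psi X\ra\Psi X(-1)$.
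\item (\cite[Section 4]{bgv}, \cite[Section 11]{ayoub-etale}) The resulting morphism $N\colon X\ra X(-1)$ induces the monodromy operator on the cohomology of $\rho_\ell(X)$, for every compact $X$ and every $\ell$.
\end{enumerate}
\end{thm}

In (1), the first reference gives generation by smooth projective varieties over $C$. Such a variety is a fiber of a smooth projective family over a smooth $\Qb$-variety $S$. By the second reference, the rigid motive of the fiber is locally constant on $S(C)$, in which $S(\Qb)$ is dense.

Let $\An_*$ be the right adjoint of $\An$ and put $\mcA=\An_*\one$. By (1) the functor $\An_*$ is conservative. Since compact objects are dualizable, it preserves colimits and satisfies the projection formula. Therefore $\RigDA(C)$ is the category of $\mcA$-modules in $\DA(\Qb)$.

\begin{dfn}
Let $\B^n$ be the closed unit polydisc over $C$. An \emph{\'etale neighborhood} of $\B^n$ is an affine \'etale $\A^n_{\Qb}$-scheme $U$ with a section $s\colon\B^n\ra U_C^{\an}$. For any space $Y$ over $\A^n$, we denote by $\del Y$ the inverse image of the union of the hyperplanes $x_i=0$ and $x_i=1$.
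\end{dfn}

Restriction along $s$ is a morphism $\An h(U,\del U)[n]\ra h(\B^n,\del\B^n)[n]\cong\one$. By adjunction it defines a morphism $h(U,\del U)[n]\ra\mcA$.

\begin{thm}[{\cite[Section 2]{ayoub-new}}]\label{cubes}
These morphisms induce an isomorphism
\[
\varinjlim_n\varinjlim_U h(U,\del U)[n]\cong\mcA,
\]
where $U$ runs through the cofiltered category of \'etale neighborhoods of $\B^n$.
\end{thm}

Ayoub writes $\mcA$ as the complex attached to the cubical object $n\mapsto\varinjlim_Uh(U)$. The $n$-th term above is the $n$-skeleton of the corresponding normalized complex.

\begin{dfn}
We put $A=H^0\omega(\mcA)$. It is a $\Q$-algebra with an action of $G$, and it is the union of the images of the mixed motives $H^n(U,\del U)$. It is the Betti form of Ayoub's algebra of abstract $p$-adic periods. We call \emph{integration} the restriction map
\[
\textstyle\int_\ell\colon H^n(U,\del U;\Q_\ell)\ra H^n(\B^n,\del\B^n;\Q_\ell)=\Q_\ell.
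\]
\end{dfn}

\begin{prop}\label{points}
Let $R$ be a commutative $\Q$-algebra. The extensions of $\omega\otimes R$ to a realization of $\RigDA(C)$ form a discrete space, namely the set of $R$-algebra maps $x\colon A\otimes R\ra R$. An element $g\in G(R)$ extends to an isomorphism from the realization attached to $x$ to the one attached to $x'$ if and only if $x'\circ g=x$, and the extension is then unique. The point $z_\ell$ attached to $\rho_\ell$ restricts to $\int_\ell$ on each $H^n(U,\del U;\Q_\ell)$.
\end{prop}

\begin{proof}
By the universal property of a category of modules \cite[Section 4.8.5]{lurie}, the space of extensions is the space of maps of commutative algebras $\omega(\mcA)\otimes R\ra R$. An extension $\rho$ corresponds to the image under $\rho$ of the counit $\An\mcA\ra\one$. This gives the last claim.

By Artin vanishing and Theorem \ref{cubes}, the complex $\omega(\mcA)$ has no cohomology in positive degrees. The space of algebra maps is therefore the set of $R$-algebra maps $A\otimes R\ra R$. This set is the fiber over $\omega\otimes R$ of the restriction map between spaces of realizations. The group $G(R)$ is the fundamental group of the base, and it acts on the fiber through its action on $A\otimes R$. The remaining claim follows.
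\end{proof}

\section{Monodromy on logarithmic sheaves}\label{log}

In this section and in the proofs of the next one, we fix a generator of $\Z_\ell(1)$ and omit Tate twists. This is harmless, as inertia acts trivially on $\Z_\ell(1)$.

\begin{dfn}
Let $\Kum$ be the Kummer motive on $\Gm$, the extension of $\one$ by $\one(1)$ defined by the coordinate. For a unit $\varphi$ on a variety $Y$ and an integer $e\geq0$, we denote by $L_e(\varphi)$ the $\ell$-adic realization of $\varphi^*\Sym^e\Kum$.
\end{dfn}

Concretely, $L_e=L_e(\varphi)$ is a local system of free modules of rank one over $\Q_\ell[u]/(u^{e+1})$. Its monodromy is $\exp(u\kappa)$, where $\kappa$ is the $\Z_\ell$-valued character describing the action on the $\ell$-power roots of $\varphi$. Its $\Q_\ell$-linear dual is $L_e(\varphi^{-1})$. For $e\geq1$ there are exact sequences
\begin{equation}\label{seqs}
0\ra L_{e-1}\xrightarrow{u}L_e\ra\Q_\ell\ra0,\qquad
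0\ra\Q_\ell\xrightarrow{u^e}L_e\ra L_{e-1}\ra0.
\end{equation}
Up to the factor $e!$, the map $u^e$ is the realization of the morphism $\one(e)\ra\Sym^e\Kum$.

\begin{dfn}
Let $f=(f_1,\ldots,f_r)\colon Y\ra\Gm^r$ be a proper morphism of varieties over $\Qb$. Its \emph{unit locus} is the quasi-compact open subspace $V$ of $Y_C^{\an}$ on which $|f_1|=\cdots=|f_r|=1$. For a constructible sheaf $\mcF$ on $Y$, we denote by $H^i(Y/V,\mcF)$ the cohomology of the fiber of $R\Gamma(Y,\mcF)\ra R\Gamma(V,\mcF)$. For $m\in\Z^r$ we put $f^m=\prod f_i^{m_i}$.

A polynomial $P(u,N)$ is \emph{admissible} if it is a product of factors $u-cN$ with $c\in\Q^\times$.
\end{dfn}

The commuting operators $u$ and $N$ act on $H^i(Y/V,L_e(f^m))$. Both are nilpotent, so the content of the next statement is that $P$ does not depend on $e$.

\begin{prop}\label{eigen}
Let $Y$ be smooth and let $f\colon Y\ra\Gm^r$ be proper, with unit locus $V$. For every $m\in\Z^r$ outside a finite union of hyperplanes, there is an admissible polynomial $P$ which kills $H^i(Y/V,L_e(f^m))$ for all $i$, all $e$ and all $\ell\neq p$.
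\end{prop}

\begin{proof}
We may assume that $Y$ is connected, of dimension $\delta$. We view $Y$ and $f$ as defined over a finite extension $K$ of $\Q_p$, which we enlarge when needed. Cohomology is always geometric.

{\it Step 1: reduction to a semistable pair.} Let $\pi\colon Y'\ra Y$ be an alteration with $Y'$ smooth. The trace splits $\Q_\ell\ra R\pi_*\Q_\ell$, and $R\pi_*$ commutes with analytification \cite[Theorem 3.7.2]{huber}. So the groups attached to $(Y,f)$ are direct factors of those attached to $(Y',f\pi)$, compatibly with $u$ and $N$.

Choose a proper flat $\mcO_K$-model of a compactification of $Y$ on which $f$ extends to a morphism to $(\PP^1)^r$, and apply \cite[Theorem 6.5]{dejong} to it. We are reduced to the following situation. There are a projective strictly semistable pair $(\mcY,H)$ over $\mcO_K$ with horizontal divisor $H$, such that $Y=\mcY_K\setminus H_K$, and a morphism $\bar f\colon\mcY\ra(\PP^1_{\mcO_K})^r$ extending $f$.

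Let $\mcY^\circ=\bar f^{-1}(\mathbb{G}_{m,\mcO_K}^r)$. Since $f$ is proper, the generic fiber of $\mcY^\circ$ is $Y$. The inverse images of $0$ and $\infty$ under each coordinate of $\bar f$ are disjoint effective Cartier divisors. Hence the complement of $\mcY^\circ$ is the union of $H$ and of those components $D$ of the special fiber for which the vector $\ord_D(f)\in\Z^r$ is not zero. Call $\Sigma$ the set of these components. We take $m$ such that
\[
c_D=\ord_D(f^m)=\langle m,\ord_D(f)\rangle
\]
is non-zero for every $D\in\Sigma$. This excludes finitely many hyperplanes.

{\it Step 2: nearby cycles.} Let $j\colon Y\ra\mcY_K$ be the inclusion, let $Z=\mcY_k\setminus\mcY^\circ_k$, and put
\[
\mcP=R\Psi\,Rj_*L_e(f^m),\qquad\mcQ=R\Psi\,j_!L_e(f^{-m}).
\]
The space $V$ is the tube of $\mcY_k^\circ$. By proper base change and \cite[Theorem 3.5.13]{huber}, restriction from $Y$ to $V$ is the map $R\Gamma(\mcY_k,\mcP)\ra R\Gamma(\mcY_k^\circ,\mcP)$. Its fiber is the cohomology of $\mcP$ with support in $Z$. Nearby cycles commute with duality \cite[Th\'eor\`eme 4.2]{illusie}. Therefore
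\begin{equation}\label{dual}
H^i(Y/V,L_e(f^m))\cong H^{2\delta-i}(Z,\mcQ|_Z)^\vee,
\end{equation}
compatibly with $u$ and with inertia.

{\it Step 3: the stalks of $\mcQ$.} Let $y$ be a closed point of $Z$. Suppose first that $y$ lies on $H$. \'Etale locally, $\mcY$ is the product of a semistable scheme and an affine space, and $H$ is the union of the coordinate hyperplanes. By smooth base change, the formation of $R\Psi\Q_\ell$ commutes with restriction to all intersections of components of $H$. Resolving $j_!\Q_\ell$ by the constant sheaves on these intersections, we get $(R\Psi j_!\Q_\ell)_y=0$. By \eqref{seqs}, also $\mcQ_y=0$.

Suppose now that $y$ is not on $H$. Let $D_1,\ldots,D_b$ be the components of the special fiber through $y$, numbered so that $D_1\in\Sigma$. Choose local equations $t_a$ for them whose product is a uniformizer $\varpi$ of $K$. Over the generic fiber of the strict localization at $y$, the $\ell$-power roots of the $t_a$ define a cover with group $\Z_\ell^b$. The $a$-th basis vector $\gamma_a$ acts on $L_e(f^{-m})$ by $\exp(-c_{D_a}u)$, because $f^m$ is a unit times $\prod t_a^{c_{D_a}}$. Let $\Pi$ be the kernel of the sum $\Z_\ell^b\ra\Z_\ell$. The natural map
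\[
R\Gamma(\Pi,\Q_\ell[u]/(u^{e+1}))\ra\mcQ_y
\]
is an isomorphism. For $e=0$ this is the computation of semistable nearby cycles \cite{rz}, \cite[Section 3]{illusie}, and the general case follows by \eqref{seqs}. In particular, $\mcQ|_Z$ has cohomology only in degrees $0,\ldots,\delta$.

Let $\sigma$ be in the inertia group of $K$, and let $\tau\in\Z_\ell$ describe its action on the $\ell$-power roots of $\varpi$. Then $\sigma$ acts on the cohomology of $\Pi$ through any element of $\Z_\ell^b$ with sum $\tau$. We choose $\tau\gamma_1$. As the group is abelian, this element acts only through the coefficients. We conclude that $\sigma-\exp(-\tau c_{D_1}u)$ kills the cohomology of $\mcQ_y$.

{\it Step 4: conclusion.} By Step 3, the operator
\[
T=\prod_{D\in\Sigma}\bigl(\sigma-\exp(-\tau c_Du)\bigr)
\]
kills the cohomology sheaves of $\mcQ|_Z$. By the hypercohomology spectral sequence, $T^{\delta+1}$ kills $H^*(Z,\mcQ|_Z)$. Let $\nu$ be the ramification index of $K$, so that $t_\ell(\sigma)=\nu\tau$. Take $\sigma$ close to $1$ with $\tau\neq0$. It acts as $\exp(\nu\tau N)$. Since $u$ and $N$ are commuting nilpotent operators, $\sigma-\exp(-\tau c_Du)$ is the product of $\nu N+c_Du$ and an invertible polynomial in $u$ and $N$. Passing to the dual in \eqref{dual} changes the sign of $N$. Hence
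\[
P=\prod_{D\in\Sigma}\Bigl(u-\frac{\nu}{c_D}N\Bigr)^{\delta+1}
\]
has the required property. It depends neither on $e$ nor on $\ell$.
\end{proof}

\begin{cor}\label{eigenrel}
Let $Y$, $f$, $V$ be as in Proposition \ref{eigen}, and let $\del Y$ be a strict normal crossings divisor in $Y$, with trace $\del V$ on $V$. There are $m\in\Z^r$ and an admissible polynomial $P$ which kills the kernel of
\[
H^i(Y,\del Y;L_e(f^m))\ra H^i(V,\del V;L_e(f^m))
\]
for all $i$, all $e$ and all $\ell\neq p$.
\end{cor}

\begin{proof}
Let $\mcF$ be the extension by zero of $L_e(f^m)$ from $Y\setminus\del Y$ to $Y$. The kernel is a quotient of $H^i(Y/V,\mcF)$. The sheaf $\mcF$ has a finite resolution by the restrictions of $L_e(f^m)$ to $Y$ and to the intersections of components of $\del Y$. These are smooth, and proper over $\Gm^r$. Choose $m$ such that Proposition \ref{eigen} applies to all of them, and let $P$ be the product of the resulting polynomials.
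\end{proof}

\section{Integration over polydiscs and inertia}\label{disc}

Fix an \'etale neighborhood $(U,s)$ of $\B^n$ and an element $a\in\Qb$ with $|a|=|a-1|=1$. Let $T=(\A^1\setminus\{a\})^n$, and let $T^\circ\subset\B^n$ be the affinoid on which $|x_i-a|=1$ for all $i$. We first exhibit $s(T^\circ)$ as a unit locus.

\begin{lemma}\label{units}
There are an affine open subscheme $Y$ of $U$ and a finite morphism
\[
f=(f_0,x_1-a,\ldots,x_n-a)\colon Y\ra\Gm^{n+1}
\]
whose unit locus is $V=s(T^\circ)$, and such that $f_0-1$ has supremum norm less than $1$ on $V$.
\end{lemma}

\begin{proof}
We may replace $U$ by the connected component containing the image of $s$. Let $\bar U$ be the normalization of $\A^n$ in the function field of $U$. It is finite over $\A^n$ and contains $U$ as an open subscheme. The inverse image $W$ of $\B^n$ in $\bar U_C^{\an}$ is affinoid, and $\mcO(\bar U)$ is dense in $\mcO(W)$.

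The image of $s$ is closed in $W$ because $s$ is a section, and open because $U$ is \'etale over $\A^n$. Let $\varepsilon\in\mcO(W)$ be its characteristic function. The ideal $J\subset\mcO(\bar U)$ of $\bar U\setminus U$ has no zero on $s(\B^n)$, so $\varepsilon$ lies in $J\mcO(W)$. By density there is $f_0\in J$ such that $f_0-\varepsilon$ has supremum norm less than $1$ on $W$.

Let $Y\subset\bar U$ be the locus where $f_0\prod_i(x_i-a)$ is invertible. It is affine and contained in $U$. It is closed in $(\bar U\times_{\A^n}T)\times\Gm$, so $f$ is finite. A point of the unit locus lies over $T^\circ$, hence in $W$. On $W$ we have $|f_0|=1$ exactly on $s(\B^n)$. So the unit locus is $s(T^\circ)$.
\end{proof}

We apply Corollary \ref{eigenrel} to $Y$, $f$ and $\del Y$, and fix the resulting $m$ and $P$. We write
\[
A_e=H^n(Y,\del Y;L_e(f^m)),\qquad B_e=H^n(V,\del V;L_e(f^m)),
\]
and we denote by $s_e\colon A_e\ra B_e$ the restriction. The sequences \eqref{seqs} give reduction maps $A_e\ra A_0$ and $B_e\ra B_0$, as well as maps $\iota\colon A_0\ra A_e$ and $\iota\colon B_0\ra B_e$. Reduction followed by $\iota$ is multiplication by $u^e$.

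\begin{lemma}\label{torus}
Let $e\geq1$.
\begin{enumerate}
\item The operator $N$ is zero on $B_e$, and $\iota\colon B_0\ra B_e$ is injective.
\item The reduction map $\ker s_e\ra\ker s_0$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\ell\neq p$, the binomial series gives a compatible system of $\ell$-power roots of $f_0$ on $V$, all defined over one finite extension of $\Q_p$. Thus $s$ identifies $L_e(f^m)|_V$ with $L_e(\varphi)|_{T^\circ}$, where $\varphi=\prod_{i\geq1}(x_i-a)^{m_i}$, compatibly with inertia. The restriction
\[
H^*(T,\del T;L_e(\varphi))\ra H^*(T^\circ,\del T^\circ;L_e(\varphi))
\]
is an isomorphism. Indeed, by \eqref{seqs} it suffices to treat $e=0$, and then by the K\"unneth formula to treat $n=1$. In that case $T$ is a torus, $T^\circ$ is its unit circle, and both $0$ and $1$ lie on $T^\circ$.

The points $0,1,a,\infty$ have distinct reductions. So $(T,\del T)$ has a model with a relative normal crossings compactification, on which $L_e(\varphi)$ extends to a tame local system. It follows that inertia acts trivially on $B_e$, and $N=0$.

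The cohomology $H^*(T,\del T;\Q_\ell)$ is concentrated in degree $n$. By \eqref{seqs} the same holds with coefficients in any $L_e(\varphi)$, and both sequences \eqref{seqs} remain exact after taking $H^n$. Hence $\iota$ is injective on $B_0$, and $B_e/uB_e=B_0$. This proves (1).

Since $Y$ is affine of dimension $n$, the functor $H^n(Y,\del Y;-)$ is right exact. Hence $A_e/uA_e=A_0$. The map $s_0$ is surjective, because its composite with $H^n(T,\del T;\Q_\ell)\ra A_0$ is the isomorphism above. By Nakayama's lemma $s_e$ is surjective. Now let $x\in\ker s_0$ and lift it to $y\in A_e$. Then $s_e(y)$ lies in $uB_e$, so $s_e(y)=us_e(y')$ for some $y'\in A_e$. The element $y-uy'$ is a lift of $x$ in $\ker s_e$. This proves (2).
\end{proof}

The next proposition is the key step. It describes the kernel of integration without reference to analytic geometry.

\begin{prop}\label{key}
For every \'etale neighborhood $U$ of $\B^n$ there is a morphism of mixed motives $\theta\colon H^n(U,\del U)\ra E$ such that, for every $\ell\neq p$,
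\[
\textstyle\ker\int_\ell=\theta^{-1}(\im N_\ell).
\]
\end{prop}

\begin{proof}
Let $d$ be the degree of $P$. As $P$ is admissible, $P=u^d-NQ(u,N)$ for some polynomial $Q$. Fix $e\geq\max(d,1)$. We claim that, for $x\in A_0$,
\begin{equation}\label{criterion}
s_0(x)=0\quad\Longleftrightarrow\quad\iota(x)\in NA_e.
\end{equation}
If $\iota(x)\in NA_e$, then $\iota(s_0(x))=s_e(\iota(x))$ lies in $NB_e$. Lemma \ref{torus}(1) then gives $s_0(x)=0$. Conversely, suppose $s_0(x)=0$. By Lemma \ref{torus}(2), $x$ has a lift $y\in\ker s_e$. By the choice of $P$ we have $Py=0$, and so
\[
\iota(x)=u^ey=N\bigl(u^{e-d}Q(u,N)y\bigr).
\]
This proves \eqref{criterion}.

The restriction $H^n(\B^n,\del\B^n;\Q_\ell)\ra H^n(T^\circ,\del T^\circ;\Q_\ell)=B_0$ is injective, as one checks for $n=1$ and deduces in general by the K\"unneth formula. So a class on $(U,\del U)$ has integral zero if and only if its restriction to $(Y,\del Y)$ lies in $\ker s_0$.

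Let $E$ be the mixed motive $H^n(Y,\del Y;(f^m)^*\Sym^e\Kum)(-e)$. Let $\theta$ be restriction to $Y$ followed by the map induced by $\one(e)\ra\Sym^e\Kum$. The data $Y$, $f$, $m$ and $e$ do not depend on $\ell$. The statement now follows from \eqref{criterion}.
\end{proof}

\begin{thm}\label{cycles}
Let $M$ be a compact object of $\DA(\Qb)$ and let $\alpha\colon\one\ra\An M$ be a morphism of rigid motives. There is a morphism of mixed motives $\pi\colon E\ra H^0\omega(M)$ such that, for every $\ell\neq p$,
\[
\pi\bigl(\ker(N_\ell\mid E_\ell)\bigr)=\Q_\ell\cdot\rho_\ell(\alpha).
\]
This applies to the class in $H^{2c}(X,\Q_\ell(c))$ of any cycle of codimension $c$ on the special fiber of a smooth proper model of a variety $X$ over $\Qb$.
\end{thm}

\begin{proof}
By duality and adjunction, $\alpha$ is a morphism $M^\vee\ra\mcA$. Since $M^\vee$ is compact, Theorem \ref{cubes} shows that it factors through some $\psi\colon M^\vee\ra h(U,\del U)[n]$. The linear form $\rho_\ell(\alpha)$ on $H^0\omega(M^\vee)\otimes\Q_\ell$ is then $\int_\ell\circ\,\psi$. By Proposition \ref{key}, its kernel is $(\theta\psi)^{-1}(\im N_\ell)$. Let $\pi$ be the transpose of $\theta\psi$. The orthogonal of $\im N_\ell$ is the kernel of $N_\ell$ on the dual motive, so taking orthogonals gives the formula.

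For the last claim, a cycle on the special fiber $X_k$ defines a morphism $\one\ra h(X_k)(c)[2c]$. We apply $\xi$ to it and use $\xi h(X_k)\cong\An h(X)$.
\end{proof}

\section{The main theorem}\label{main}

We state the result for two primes, as it also describes the comparison isomorphisms between their realizations. For $g\in G(R)$, the equality $gN_\ell=N_{\ell'}g$ means that the two composites $M\otimes R\ra M(-1)\otimes R$ agree for every mixed motive $M$.

\begin{thm}\label{mainthm}
Let $R$ be a commutative ring with maps from $\Q_\ell$ and $\Q_{\ell'}$, and let $g\in G(R)$. Then $g$ extends to an isomorphism $\rho_\ell\otimes R\cong\rho_{\ell'}\otimes R$ of realizations of $\RigDA(C)$ if and only if $gN_\ell=N_{\ell'}g$. The extension is unique.
\end{thm}

\begin{proof}
Uniqueness is part of Proposition \ref{points}. If $g$ extends, then it commutes with the realizations of the morphisms $N\colon\An M\ra\An M(-1)$ for $M$ compact. By Theorem \ref{known}(4) and Remark \ref{image}, we get $gN_\ell=N_{\ell'}g$.

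Conversely, assume $gN_\ell=N_{\ell'}g$. Let $U$ be an \'etale neighborhood of $\B^n$, and let $\theta\colon H^n(U,\del U)\ra E$ be as in Proposition \ref{key}. We extend scalars to $R$ everywhere; this is exact, since $\Q_\ell$ and $\Q_{\ell'}$ are fields. The element $g$ commutes with $\theta$ and carries $\im N_\ell$ onto $\im N_{\ell'}$ in $E\otimes R$. Hence it carries $\ker\int_\ell$ onto $\ker\int_{\ell'}$.

Let $\eta\in H^n(U,\del U)$ be the class of the morphism
\[
\one\cong h(\A^n,\del\A^n)[n]\ra h(U,\del U)[n].
\]
It is fixed by $g$, and $\int_\ell\eta=\int_{\ell'}\eta=1$. The linear forms $\int_{\ell'}\circ\,g$ and $\int_\ell$ thus have the same kernel and both send $\eta$ to $1$, so they are equal. Since $A$ is the union of the images of the spaces $H^n(U,\del U)$, we obtain $z_{\ell'}\circ g=z_\ell$. By Proposition \ref{points}, $g$ extends.
\end{proof}

\begin{dfn}
For a $\Q_\ell$-algebra $R$, let $D_\ell(R)$ be the group of automorphisms of the realization $\rho_\ell\otimes R$ of $\RigDA(C)$. Let $G_{k,\ell}(R)$ be the group of automorphisms of the realization $\rho_\ell\,\xi\otimes R$ of $\DA(k)$. We call $D_\ell$ the \emph{local motivic Galois group} of $C$, and $G_{k,\ell}$ the \emph{$\ell$-adic motivic Galois group} of $k$.
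\end{dfn}

\begin{thm}\label{centralizer}
Restriction along $\An$ identifies $D_\ell$ with the centralizer $Z(N_\ell)$ of $N_\ell$ in $G_{\Q_\ell}$. For every $\Q_\ell$-algebra $R$ there is an exact sequence
\[
0\ra R(1)\xrightarrow{\ t\mapsto\exp(tN_\ell)\ }Z(N_\ell)(R)\ra G_{k,\ell}(R)\ra1.
\]
\end{thm}

\begin{proof}
The first claim is the case $\ell=\ell'$ of Theorem \ref{mainthm}. By Theorem \ref{known}(3), the extensions of $\rho_\ell\,\xi\otimes R$ along $\xi$ form the space of maps $R(-1)[-1]\ra R$ in $\catD(R)$. This space is connected, with fundamental group $R(1)$. The homotopy sequence of the restriction map along $\xi$ therefore gives an exact sequence
\[
R(1)\ra D_\ell(R)\ra G_{k,\ell}(R)\ra1.
\]
Under Koszul duality, $t\in R(1)$ acts by $\exp(tN)$. This action is faithful on the Kummer motive of $p$.
\end{proof}

\begin{rmk}
The tilting equivalence of \cite{vezz-fw} identifies $\RigDA(C)$ with $\RigDA(C^\flat)$. The theorem thus also realizes the local motivic Galois group of the characteristic $p$ field $C^\flat$ as a centralizer in the motivic Galois group of $\Qb$.
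\end{rmk}

\section{Independence of \texorpdfstring{$\ell$}{l}}\label{ind}

The \emph{$\ell$-adic Betti numbers} of a compact motive are the dimensions of the cohomology groups of its $\ell$-adic realization.

\begin{rmk}\label{ranks}
Let $\psi$ be a morphism of compact motives. By the long exact sequence and induction on $i$, the rank of the map induced by $\psi$ on each $H^i$ is determined by the Betti numbers of its source, its target and its cone.
\end{rmk}

\begin{thm}\label{indep}
Let $\ell,\ell'$ be primes different from $p$. The following are equivalent.
\begin{enumerate}
\item For every mixed motive $M$ over $\Qb$, one has $\dim\ker(N_\ell\mid M_\ell)=\dim\ker(N_{\ell'}\mid M_{\ell'})$.
\item For every mixed motive over $\Qb$, the operators $N_\ell$ and $N_{\ell'}$ have the same Jordan type.
\item Every compact object of $\RigDA(C)$ has the same $\ell$-adic and $\ell'$-adic Betti numbers.
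\item Every compact object of $\DA(k)$ has the same $\ell$-adic and $\ell'$-adic Betti numbers.
\end{enumerate}
\end{thm}

\begin{proof}
The essential implication is (1)$\Rightarrow$(3). Assume (1).

{\it Step 1.} We claim that a $G$-stable subspace $J$ of $A$ is killed by $z_\ell$ if and only if it is killed by $z_{\ell'}$. For an \'etale neighborhood $U$ of $\B^n$, let $W\subset H^n(U,\del U)$ be the inverse image of $J$. It is a mixed motive, and $J$ is the union of the images of these $W$. So it suffices to show that the condition $\int_\ell W=0$ is unchanged when $\ell$ is replaced by $\ell'$.

By Proposition \ref{key}, the condition says that $\theta(W)_\ell$ lies in the image of $N_\ell$ on $E_\ell$. This holds if and only if the cokernels of $N_\ell$ on $E_\ell$ and on $(E/\theta W)_\ell$ have the same dimension, or equivalently if the two kernels do. The claim follows by applying (1) to $E$ and to $E/\theta W$.

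{\it Step 2.} By Proposition \ref{points}, the identity of $A$ defines a realization $\rho_A$ of $\RigDA(C)$ over $A$. The realization attached to any point $x$ of $\Spec A$ is its base change along $x$. Let $X$ be a compact rigid motive and let $i,b$ be integers. The complex $\rho_A(X)$ is perfect, so the set
\[
S=\{x\in\Spec A:\dim H^i(\rho_A(X)\otimes^L_A\kappa(x))\geq b\}
\]
is closed. We give it the reduced structure and call $J$ its ideal.

For a field $L$, two points of $(\Spec A)(L)$ in the same $G(L)$-orbit define isomorphic realizations, again by Proposition \ref{points}. Hence the action maps $G\times S$ into $S$ as a set. In characteristic zero the group scheme $G$ is reduced, and so is $G\times S$. Therefore $S$ is a $G$-stable subscheme, and $J$ is a $G$-stable subspace. By Step 1, the point $z_\ell$ lies in $S$ if and only if $z_{\ell'}$ does. As $i$ and $b$ are arbitrary, this proves (3).

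{\it Step 3.} We prove the remaining implications. Assume (3), and write a mixed motive $M$ as the image of $H^0\omega(\psi)$, using Remark \ref{image}. By Theorem \ref{known}(4), the rank of $N_\ell^j$ on $M_\ell$ is the rank of $H^0\rho_\ell(N^j\circ\An\psi)$. By Remark \ref{ranks}, it is the same for $\ell$ and $\ell'$. This gives (2), and (2) clearly implies (1).

Finally, $\xi$ and $\Psi$ are monoidal, so they preserve compact objects. The functor $\xi$ preserves Betti numbers by Theorem \ref{known}(2). So does $\Psi$: the realizations $\rho_\ell$ and $\rho_\ell\,\xi\Psi$ both extend $\rho_\ell\,\xi$, and we saw in the proof of Theorem \ref{centralizer} that the space of such extensions is connected. Hence (3) and (4) are equivalent.
\end{proof}

\begin{cor}
Suppose that, for every mixed motive over a number field and every place above $p$, the dimension of the inertia invariants is the same for $\ell$ and $\ell'$. Let $X$ be a variety over a finite field of characteristic $p$.
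\begin{enumerate}
\item The dimensions of $H^i(X_k,\Q_\ell)$ and $H^i_c(X_k,\Q_\ell)$ are the same for $\ell$ and $\ell'$.
\item Frobenius acts semisimply on one of these groups for $\ell$ if and only if it does for $\ell'$.
\item If $X$ is smooth and projective, $\ell$-adic and $\ell'$-adic homological equivalence agree on $X_k$.
\end{enumerate}
\end{cor}

\begin{proof}
Over a large enough number field, the inertia invariants are the kernel of $N$, for both primes. So condition (1) of Theorem \ref{indep} holds, and hence condition (4). The groups in the first claim are realizations of compact motives over $k$, which proves it. For the second, apply Remark \ref{ranks} to polynomials in Frobenius with rational coefficients; this suffices because its eigenvalues are algebraic numbers. For the third, apply Remark \ref{ranks} to the morphism $\one\ra h(X_k)(c)[2c]$ defined by a cycle.
\end{proof}

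\begin{rmk}
The motives $E$ of Proposition \ref{key} are mixed, and the proof needs the hypothesis of the corollary for them and their quotients. We do not know whether it is enough to assume it for smooth projective varieties. For the same reason, our results do not decide the weight-monodromy conjecture, which concerns the action of $N_\ell$ on pure motives. We have also left aside the case $\ell=p$, which would require an analogue of Proposition \ref{eigen} for Hyodo--Kato cohomology.
\end{rmk}

\end{document}
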